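# Modular connection constants for tau functions of arbitrary rank on the punctured torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the connection problem for isomonodromic tau functions of $N\times N$ Fuchsian systems on a torus with $n$ semi-degenerate poles, for all $N$ and $n$. For every element of the pure mapping class group, the connection constant is a finite product of Barnes $G$-functions and elementary exponentials, with no undetermined factor. Its arguments are logarithms of eigenvalues of compressions of the monodromy matrices. For $n=1$ we obtain the modular transformation of the tau function of the $N$-particle non-autonomous elliptic Calogero–Moser system, and the modular kernel of one-point $W_N$ blocks at $c=N-1$. The case $N=2$, $n=1$ is due to Del Monte, Desiraju and Gavrylenko.

## 1 Introduction

An isomonodromic tau function is defined through its logarithmic derivatives in the times, so it can be normalised separately at each degeneration of the underlying curve. The ratio of two such normalisations is a function of the monodromy, called the connection constant. For Painlevé VI it was found in [5] from the relation with $c=1$ conformal blocks. The formula was proved in [6] by differentiating the tau function with respect to the monodromy.

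In genus one, the tau function of an $N\times N$ Fuchsian system with $n$ poles is expressed by a Fredholm determinant [2], and its monodromy dependence is known [3]. When the residues are semi-degenerate, that is, scalar plus rank one, it has an explicit expansion in $W_N$ blocks, or equivalently in Nekrasov functions of an $SU(N)$ circular quiver [2,4]. Del Monte, Desiraju and Gavrylenko [1] computed the connection constant for $N=2$, $n=1$ and deduced the $c=1$ Virasoro modular kernel. Their kernel has since been extended to other rational central charges of the Virasoro algebra [8]. We know of no formula for the genus one connection constant with $N>2$ or $n>1$.

In this paper we compute it for all $N$, all $n$ and all pure mapping classes. For $N=2$ semi-degeneracy is no restriction, so this covers generic $2\times2$ Fuchsian systems on the torus with any number of poles. For $n=1$ we also derive the $W_N$ modular kernel. Merging poles extends the connection formula to general diagonalisable residues, but in a normalisation whose leading asymptotic coefficient we do not evaluate.

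The main step is an explicit generating function $\Phi$ on the monodromy manifold, attached to a periodic Gelfand–Tsetlin pattern. For $n=1$ its shape is suggested by the theory $T[SU(N)]$, whose partition function was proposed as the Toda modular kernel in [9], by its twisted superpotential [10], and by the Hallnäs–Ruijsenaars integrals [12]. The associated Bethe equations and discrete Wronskians appear in [10,11]. Our proofs do not use these works.

**Outline of the paper.** Section 2 fixes the setting and states the results. Section 3 normalises the tau function by a pants decomposition. Section 4 proves the identity satisfied by $\Phi$. The connection constants are obtained in Section 5 and the modular kernel in Section 6. Appendix A recovers the formulas of [1].

## 2 General setup and overview of the results

Fix $N\ge2$ and $n\ge1$. Identify $\mathfrak h=\{x\in\mathbb C^N:\sum x_j=0\}$ with traceless diagonal matrices, and put $x\cdot y=\sum x_jy_j$ and $|x|^2=x\cdot x$. The times are $t=(\tau,z_1,\dots,z_n)$. We set $z_{\alpha+n}=z_\alpha+\tau$ and assume that $\operatorname{Im}z_\alpha$ increases with $\alpha\in\mathbb Z$. Let $\gamma_\alpha$ be a horizontal cycle on $\mathbb C/\mathbb Z$ between $z_\alpha$ and $z_{\alpha+1}$. Sums and products over $\alpha$ run from $1$ to $n$.

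Consider the system
$$\partial_zY=LY,\quad \det Y=1,\quad L(z+1)=L(z),\quad L(z+\tau)=EL(z)E^{-1},\quad E=e^{2\pi iQ},\tag{2.1}$$
with $Q\in\mathfrak h$. The poles of $L$ are simple and lie at the $z_\alpha$. The residues are $R_\alpha=m_\alpha-f_\alpha g_\alpha$, where $f_\alpha$ is a column, $g_\alpha$ is a row, and $g_\alpha f_\alpha=Nm_\alpha$. The tau function is defined by
$$d_t\log\mathcal T=H:=\sum_\alpha H_\alpha dz_\alpha+H_\tau d\tau,\qquad H_\alpha=\tfrac12\operatorname{Res}_{z_\alpha}\operatorname{tr}L^2,\quad H_\tau=\frac1{4\pi i}\oint_{\gamma_0}\operatorname{tr}L^2dz.\tag{2.2}$$
For $n=1$ this is the non-autonomous Calogero–Moser system [14]: $2\pi iH_\tau=\frac12|P|^2-m^2\sum_{j<l}(\wp(Q_j-Q_l)+2\eta_1)$, with $P=2\pi i\,dQ/d\tau$.

Let $\Sigma$ be the strip between the broken line through the $z_\alpha$ and its translate by $1$, and fix $Y$ on $\Sigma$. The monodromy data are defined by
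$$Y(z+1)=Y(z)A_\alpha\ \text{ along }\gamma_\alpha,\qquad Y(z+\tau)=EY(z)B^{-1},\tag{2.3}$$
$$Y(z)=J_\alpha(z)\big(2\pi(z-z_\alpha)\big)^{\Theta_\alpha},\qquad \Theta_\alpha=m_\alpha-u_\alpha\varphi_\alpha,\qquad f_\alpha=J_\alpha(z_\alpha)u_\alpha.\tag{2.4}$$
Here $J_\alpha$ is holomorphic and invertible near $z_\alpha$, and the power is principal. The vectors $u_\alpha$ are part of the data, although $\mathcal T$ will not depend on their scale. We have $A_\alpha=e^{-2\pi i\Theta_\alpha}A_{\alpha-1}$, and so
$$e^{2\pi im_\alpha}A_\alpha\equiv A_{\alpha-1}\pmod{u_\alpha},\qquad A_{\alpha+n}=BA_\alpha B^{-1},\qquad u_{\alpha+n}=Bu_\alpha.\tag{2.5}$$
Congruence modulo $u$ means that the difference has image in $\mathbb Cu$.

Let $A_\alpha$ have eigenvalues $e^{2\pi ia_{\alpha,j}}$, with $a_\alpha\in\mathfrak h$, and left eigenvectors $\ell_{\alpha,j}$. Write $\operatorname{Kr}(A,u)=\det(u,Au,\dots,A^{N-1}u)$ and put
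$$p_{\alpha,j}=\frac{\ell_{\alpha,j}u_{\alpha+1}}{\ell_{\alpha,j}u_\alpha},\qquad K_\alpha=e^{\frac{\pi i}2N(N-1)m_\alpha}\operatorname{Kr}(A_\alpha,u_\alpha)=e^{-\frac{\pi i}2N(N-1)m_\alpha}\operatorname{Kr}(A_{\alpha-1},u_\alpha).\tag{2.6}$$
The two expressions agree because $\operatorname{Kr}(A,u)$ depends only on $A$ modulo $u$. Let $\mathcal M$ be the space of such data, including the $a_\alpha$, modulo $SL_N$, subject to
$$K_\alpha\ne0,\quad a_{\alpha,j}-a_{\alpha,l}\notin\mathbb Z\ (j\ne l),\quad Nm_\alpha\notin\mathbb Z\setminus\{0\},\quad a_{\alpha-1,j}-a_{\alpha,l}-m_\alpha\notin\mathbb Z_{<0}.$$
If $u$ is cyclic for $A$, every monic polynomial of degree $N$ is the characteristic polynomial of exactly one matrix congruent to $A$ modulo $u$. Hence $\mathcal M$ is a connected manifold, parametrised by $a_\alpha,m_\alpha,p_\alpha,K_1$ with the single relation $\prod p_{\alpha,j}=e^{\pi iN(N-1)\sum m_\alpha}$.

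Call $M\in\mathcal M$ *free* if all $m_\alpha$ vanish and all $a_\alpha$ equal the same $a$. Then $\Theta_\alpha=0$, and in a suitable basis
$$A_\alpha=e^{2\pi ia},\qquad B=e^{2\pi ib},\qquad Y=e^{2\pi iaz},\qquad Q=a\tau+b,\qquad b\in\mathfrak h.$$
In general, let $e_1,\dots,e_N$ be an eigenbasis of $B$ of determinant $1$, with eigenvalues $e^{2\pi ib_j}$, and put
$$\lambda_{k,\alpha}=\det(e_1,\dots,e_k,u_{\alpha+1},\dots,u_{\alpha+N-k}),\qquad 0\le k\le N.$$
A free point $(t,M)$, with its choice of $b$, is *regular* if all $\lambda_{k,\alpha}\neq0$, and if $b_j-b_l\notin\mathbb Z$ and $Q_j-Q_l\notin\mathbb Z+\tau\mathbb Z$ for $j\ne l$. Regular free points form a connected set.

The data (2.3)–(2.4) define a holomorphic family of bundles with logarithmic connection. At a regular free point the bundle is a sum of pairwise non-isomorphic line bundles of degree zero. By Atiyah's classification [15] this is an open condition. So near such a point the system (2.1) exists, is holomorphic in $(t,M)$, and is unique up to a constant diagonal gauge.

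Put $q_\alpha=e^{2\pi i(z_{\alpha+1}-z_\alpha)}$. We normalise the tau function by
$$\mathcal T(t;M)\sim\prod_\alpha q_\alpha^{|a_\alpha|^2/2}\quad\text{as all }q_\alpha\to0,\qquad\text{when all }|\operatorname{Re}(a_{\alpha,j}-a_{\alpha,l})|<1.\tag{2.7}$$
Section 3 shows that this function continues to a neighbourhood of all regular free points, and equals $e^{\pi i|a|^2\tau}$ on them.

### The modular connection constants

Let $\Pi_{k,\alpha}$ be the projection onto $U_k=\langle e_1,\dots,e_k\rangle$ along $\langle u_{\alpha+1},\dots,u_{\alpha+N-k}\rangle$. Define $a^k_\alpha\in\mathbb C^k$ by
$$\operatorname{spec}\big(\Pi_{k,\alpha}A_\alpha|_{U_k}\big)=\{e^{2\pi ia^k_{\alpha,j}}\}_{j=1}^k,\qquad a^k_{\alpha,j}=a_j\text{ at free points}.\tag{2.8}$$
Thus $a^N_\alpha=a_\alpha$ and $a^k_{\alpha+n}=a^k_\alpha$. Let $G$ be Barnes' function and
$$\mathcal G(x)=(2\pi)^{-x}\frac{G(1+x)}{G(1-x)},\qquad\text{so that}\qquad d\log\mathcal G(x)=-x\,d\log\sin\pi x.\tag{2.9}$$
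For vectors $x,y$ and a scalar $c$, write $F[x-y+c]=\prod_{j,l}F(x_j-y_l+c)$. Set
$$C(M)=\prod_\alpha\frac{G[a_{\alpha-1}-a_\alpha+1-m_\alpha]}{G[a_\alpha-a_\alpha+1]},\tag{2.10}$$
$$\Phi(M)=\prod_\alpha\prod_{k=1}^{N-1}\mathcal G[a^{k+1}_\alpha-a^k_\alpha]\;\mathcal G[a^k_{\alpha-1}-a^{k+1}_\alpha-m_\alpha]\;\mathcal G[a^k_\alpha-a^k_{\alpha-1}+m_\alpha].\tag{2.11}$$
Both equal $1$ at free points. Finally, let $\Delta=\frac12N(N-1)\sum_\alpha m_\alpha^2$.

The pure mapping class group of the $n$-punctured torus is generated by the Dehn twists about $\gamma_1,\dots,\gamma_n$ and about one $B$-cycle [16, §4.4]. Up to inversion, they act as follows.

- The twist about $\gamma_\alpha$ adds $1$ to $\tau,z_{\alpha+1},\dots,z_n$ and sends $p_{\alpha,j}$ to $e^{-2\pi ia_{\alpha,j}}p_{\alpha,j}$.
- The $B$-twist, for $z_\alpha$ near the line $\mathbb R\tau$, sends $t$ to $t/(1-\tau)$ and $(A_\alpha,B,u_\alpha)$ to $(A_\alpha B,B,u_\alpha)$. At free points it sends $(a,b)$ to $(a+b,b)$.

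**Theorem 1.** *Let $N\ge2$, $n\geq1$, and let $(t',M')$ be the image of $(t,M)$ under one of these twists. For the twist about $\gamma_\alpha$, $\mathcal T(t';M')=e^{\pi i|a_\alpha|^2}\mathcal T(t;M)$. For the $B$-twist, with $c=1-\tau$ and the principal power,*
$$\mathcal T(t';M')=\Upsilon^{-1}\,c^{\Delta}\,e^{\pi i|Q|^2/c}\,\mathcal T(t;M),\tag{2.12}$$
*where $\Upsilon$ equals*
$$\Upsilon_B=e^{\pi i|b|^2}\,\frac{C(M')}{C(M)}\,\frac{\Phi(M)}{\Phi(M')}.\tag{2.13}$$
*The connection constant of any pure mapping class is therefore the product of these constants along a word representing it.*

For one puncture, the transformation $\tau\mapsto-1/\tau$ needs only one copy of $\Phi$. Let $n=1$ and $z_1=0$, and drop the index $\alpha$. Define $\nu\in\mathfrak h$ by $p_j=e^{\pi i(N-1)m+2\pi i\nu_j}$, with $\nu=b$ at free points. The dual data $\widetilde M$ are
$$\widetilde A_1=B,\qquad \widetilde B=A_0^{-1},\qquad \tilde u_1=u_1.$$
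Their coordinates are $(b,\tilde\nu,m)$, with $\tilde\nu=-a$ at free points.

**Theorem 2.** *For $n=1$, equation (2.12) holds with $t'=-1/\tau$, $M'=\widetilde M$, $c=e^{-\pi i}\tau$, and $\Upsilon$ equal to*
$$\Upsilon_S=\frac{C(\widetilde M)}{C(M)}\,\widehat\Upsilon_S,\qquad \widehat\Upsilon_S=\exp\Big(2\pi i\,b\cdot\tilde\nu-\frac{\pi i}4N(N-1)m^2\Big)\,\Phi(M).\tag{2.14}$$
*The numbers $e^{2\pi ia^k_j}$ are the roots in $s$ of*
$$\det\Big[e^{2\pi irb_j}\Big(s-e^{\pi i(N-1-2r)m-2\pi i\tilde\nu_j}\Big)\Big]_{1\le j\le k,\ 0\le r\le k-1}.\tag{2.15}$$

We prove both theorems in a full neighbourhood of any regular free point with regular image, where all branches have been fixed above. Since $\mathcal M$ is connected, they then hold for generic monodromy and masses, with all terms continued along the same path.

### The modular kernel

For $n=1$, Theorem 3 in Section 6 shows that the modular kernel of the semi-degenerate $W_N$ blocks with central charge $N-1$ is
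$$S(a,b)=\det\Big(\frac{\partial\nu}{\partial b}\Big)\,\widehat\Upsilon_S(a,b).$$

## 3 Pants decomposition and normalisation of the tau function

In this section $E$ may be any element of $SL_N$. Define the one-form
$$\omega=\frac1{2\pi i}\operatorname{tr}(PE^{-1}dE)-\sum_\alpha g_\alpha\,df_\alpha,\qquad P=\oint_{\gamma_0}L\,dz.\tag{3.1}$$
The residue theorem gives $P-EPE^{-1}=2\pi i\sum R_\alpha$, so $\omega$ is invariant under $z$-independent gauge transformations. Let $\partial$ denote a derivative in $t$ and $\delta$ a derivative along $\mathcal M$. The next lemma is a genus one form of an observation in [7].

**Lemma 1.** $\partial\,\omega(\delta)=\delta H(\partial)$.

*Proof.* Put $Z=\partial Y\,Y^{-1}$, $e_\partial=E^{-1}\partial E$ and $e_\delta=E^{-1}\delta E$. Then $Z$ is $1$-periodic, $\oint_{\gamma_0}[Z,L]\,dz=\partial P$, and
$$Z(z+\tau)=E\big(Z+e_\partial-(\partial\tau)L\big)E^{-1},\qquad \delta L(z+\tau)=E\big(\delta L+[e_\delta,L]\big)E^{-1}.$$
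By (2.4), $Z+(\partial z_\alpha)L$ is regular at $z_\alpha$. Its value $Z_\alpha$ there is traceless, with $\partial f_\alpha=Z_\alpha f_\alpha$ and $\partial g_\alpha=-g_\alpha Z_\alpha$. Apply the residue theorem between $\gamma_0$ and $\gamma_n$ to $\operatorname{tr}(LZ)$ and to $\operatorname{tr}(\delta L\,Z)$:
$$\sum_\alpha(-g_\alpha\partial f_\alpha-2H_\alpha\partial z_\alpha)=2H_\tau\partial\tau-\frac1{2\pi i}\operatorname{tr}(Pe_\partial),$$
$$\sum_\alpha(\partial g_\alpha\delta f_\alpha-\delta g_\alpha\partial f_\alpha-\delta H_\alpha\partial z_\alpha)=\delta H_\tau\partial\tau-\frac1{2\pi i}\operatorname{tr}\big(\delta P\,e_\partial-\partial P\,e_\delta+P[e_\partial,e_\delta]\big).$$
These say that $\omega(\partial)=2H(\partial)$ and $\delta\omega(\partial)-\partial\omega(\delta)=\delta H(\partial)$. The lemma follows. ∎

In particular $d_tH$ does not depend on $M$. It vanishes at free points, so $H$ is closed.

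### 3.1 Linear problem of a trinion

The trinion carries the classical hypergeometric system of rank $N$ (compare [13]). Let $S_\alpha$ be the matrix whose columns are the spectral components of $u_\alpha$ with respect to $A_\alpha$. Put $w=e^{2\pi i(z-z_\alpha)}$ and $f=(0,\dots,0,1)^T$.

**Proposition 1.** *There are matrix functions $\Psi_\alpha$, holomorphic in $M\in\mathcal M$ and with determinant independent of $z$, which have the local form (2.4) with $f$ in place of $f_\alpha$ and satisfy*
$$\Psi_\alpha=F_\alpha^+(w)\,w^{a_\alpha}S_\alpha^{-1}\quad(|w|<1),\qquad \Psi_\alpha=F^-_\alpha(w)\,w^{a_{\alpha-1}}S_{\alpha-1}^{-1}\quad(|w|>1).$$
*Here $F_\alpha^\pm$ are holomorphic and invertible, including at $0$ and $\infty$. The form*
$$\omega_{3pt}:=\sum_\alpha\Big(m_\alpha\,d\log\det\Psi_\alpha+\operatorname{tr}\big(a_\alpha F^+_\alpha(0)^{-1}dF^+_\alpha(0)\big)-\operatorname{tr}\big(a_{\alpha-1}F^-_\alpha(\infty)^{-1}dF^-_\alpha(\infty)\big)\Big)$$
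*is given, for some function $h$ of one variable, by*
$$\omega_{3pt}=\omega_A+d\log C+\sum_\alpha h(m_\alpha)\,dm_\alpha,\qquad \omega_A:=\sum_\alpha\big(a_\alpha\cdot d\log p_\alpha-m_\alpha\,d\log K_\alpha\big).\tag{3.2}$$

*Proof.* Drop $\alpha$ and write $a^+=a_\alpha$, $a^-=a_{\alpha-1}$. Let $L_+$ and $L_--m$ be the companion matrices with spectra $x=a^+$ and $x=a^--m$. Their difference is $fg$ for a row $g$ with $gf=Nm$. The spectral components of $f$ are
$$(1,x_j,\dots,x_j^{N-1})^T\Big/\prod_{l\ne j}(x_j-x_l).$$
Let $O_\pm$ have these columns. Consider
$$(1-w)\,w\partial_w\Psi=(L_+-wL_-)\Psi.$$
Its residue $m-fg$ at $w=1$ is non-resonant. So there is a unique vector solution $y=(2\pi(z-z_\alpha))^{(1-N)m}\hat y(z)$ with $\hat y$ holomorphic and $\hat y(z_\alpha)=f$.

**1. Connection coefficients.** On $0<w<1$ write $y=e^{-\pi i(N-1)m/2}(1-w)^m\psi$. Then $\psi\sim(1-w)^{-Nm}f$ as $w\to1$, and $(1-w)(L_+-w\partial_w)\psi=-wfg\psi$. For $\operatorname{Re}m\ll0$ and $\operatorname{Re}s\ll0$ it follows that
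$$\int_0^1\psi\,w^{-s-1}dw=\chi(s)\,(L_+-s)^{-1}f,\qquad \frac{\chi(s+1)}{\chi(s)}=\prod_j\frac{s-a^-_j+m}{s-a_j^+}.$$
Moreover $\chi(s)\sim\Gamma(1-Nm)(-s)^{Nm}$ as $\operatorname{Re}s\to-\infty$. These properties force
$$\chi(s)=\Gamma(1-Nm)\prod_j\frac{\Gamma(1+a_j^+-s)}{\Gamma(1+a^-_j-m-s)}.$$
The poles at $s=a_j^+$ give the leading coefficients of $y$ at $w=0$, and the result extends to all admissible $m$ by analyticity. The substitution $w\to1/w$, $a^\pm\to-a^\mp$ gives the coefficients at $\infty$. They are the columns of $e^{\mp\pi i(N-1)m/2}\,\Gamma(1-Nm)\,O_\pm\kappa^\pm$, where $\kappa^\pm$ are diagonal with entries
$$\kappa_j^+=\prod_l\frac{\Gamma(1+a_l^+-a_j^+)}{\Gamma(1+a^-_l-a_j^+-m)},\qquad \kappa_j^-=\prod_l\frac{\Gamma(1+a^-_j-a^-_l)}{\Gamma(1+a^-_j-a_l^+-m)}.$$

**2. Monodromy.** The $\kappa_j^+$ do not vanish on $\mathcal M$, so the Frobenius components of $y$ at $0$ form a basis. Take them as the columns of $\Psi S_\alpha$. Then $\Psi u=y$, and $\Psi$ has monodromy $A_\alpha$ at $0$. Its exponent at $w=1$ has the form $m-u\varphi'$. Hence its monodromy at $\infty$ is congruent to $e^{2\pi im}A_\alpha$ modulo $u$. It also has the spectrum of $A_{\alpha-1}$, so it equals $A_{\alpha-1}$, and $\varphi'=\varphi$. Up to the scalar factors above,
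$$F^+(0)=O_+\kappa^+,\qquad F^-(\infty)=O_-\kappa^-p_{\alpha-1}^{-1}.$$

**3. The one-form.** Let $\xi$ run over the $N^2$ numbers $a_j^--a_l^+-m$, and $\zeta$ over the numbers $a_j^+-a_l^+$. The reflection formula for $\Gamma$ and (2.6) give
$$\det\Psi=\frac{\det F^+(0)}{\det S_\alpha}=\text{const}\cdot\frac{\Gamma(1-Nm)^N}{K\prod_\xi\Gamma(1+\xi)}.$$
Also $(O_\pm^{-1}dO_\pm)_{jj}=\sum_{l\ne j}dx_l/(x_j-x_l)$. So the $O_\pm$ terms cancel in the sum over $\alpha$, up to constant multiples of the $dm_\alpha$. Modulo terms $h(m_\alpha)dm_\alpha$, we are left with
$$\omega_A+\sum_\alpha\Big(\sum_\xi\xi\,d\log\Gamma(1+\xi)-\sum_\zeta\zeta\,d\log\Gamma(1+\zeta)\Big).$$
Now $x\,d\log\Gamma(1+x)=d\log G(1+x)+(x+\text{const})\,dx$. Since $\sum\xi=-N^2m$, $\sum\xi^2=N|a^+|^2+N|a^-|^2+N^2m^2$ and $\sum\zeta^2=2N|a^+|^2$, we obtain (3.2). ∎

### 3.2 Gluing the trinions

For generic residues, formula (3.3) below is the main result of [3]. We prove it directly because we need it at free points and together with the asymptotics (2.7). In that limit the differences $z_{\alpha+1}-z_\alpha$ have bounded real parts and comparable imaginary parts.

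**Proposition 2.** *Let $\varsigma=\max|\operatorname{Re}(a_{\alpha,j}-a_{\alpha,l})|<1$. For small $q_\alpha$ there is a holomorphic family of systems with monodromy $M$. It has a tau function satisfying (2.7), locally uniformly in $M$, and*
$$\delta\log\mathcal T=\omega(\delta)-\omega_{3pt}(\delta).\tag{3.3}$$

*Proof.* **1. Construction.** Between the heights of $z_{\alpha-1}$ and $z_{\alpha+1}$ we seek $Y=V_\alpha\Psi_\alpha$, with $V_\alpha=V^0_\alpha(1+r_\alpha(w))$ and $V^0_\alpha$ constant. Here $r_\alpha=\sum_{k\ne0}r_{\alpha,k}w^k$ has finite norm $\sum2^{|k|}\|r_{\alpha,k}\|$. With $q=q_\alpha$ and $a=a_\alpha$, the matching condition is
$$V_\alpha F_\alpha^+(w)=V_{\alpha+1}F^-_{\alpha+1}(w/q)\,q^{-a}.\tag{3.4}$$
Consider $W_\alpha^+=(1+r_\alpha)F^+_\alpha$ on $|w|=\frac12$ and $W_\alpha^-=(1+r_\alpha)F_\alpha^-$ on $|w|=2$. For small $r_\alpha$, each has a Birkhoff factorisation $W_0W_<W_>$ in the Wiener algebra, holomorphic in $r_\alpha$. Here $W_0$ is constant, $W_<-1$ has only negative powers of $w$, and $W_>-1$ has only positive powers. Impose
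$$W^+_{\alpha,<}(w)=q^{a}\,W^-_{\alpha+1,<}(w/q)\,q^{-a},\qquad W^-_{\alpha+1,>}(w)=q^{-a}\,W^+_{\alpha,>}(qw)\,q^{a}.\tag{3.5}$$
The right sides are $1+O(\varepsilon)$, uniformly for small $r$, where $\varepsilon=\max|q_\alpha|^{1-\varsigma}$. The left sides equal $1$ at $r=0$. Their differential there is
$$r\mapsto\Big(F^+(0)^{-1}r_<F^+(0),\ \big((F^-)^{-1}r_>F^-\big)_>\Big),$$
where the subscripts now denote negative and positive parts. It is invertible: the second component has inverse $x\mapsto(F^-x(F^-)^{-1})_>$. The implicit function theorem gives a solution $r=O(\varepsilon)$, holomorphic in $(t,M)$.

By (3.5) the $V_\alpha$ extend holomorphically and invertibly through the necks. Equation (3.4) then holds if $V^0_\alpha W^+_{\alpha,0}=V^0_{\alpha+1}W^-_{\alpha+1,0}\,q^{-a}$, which determines the $V_\alpha^0$ recursively. Put $E=V^0_{n+1}(V_1^0)^{-1}$. The function $\det Y$ has no zeros, constant multipliers and winding number zero. It is therefore constant, and we scale it to $1$.

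**2. The Hamiltonians.** On the annulus $\frac12\le|w|\le2$,
$$V_\alpha^{-1}LV_\alpha=\partial_z\Psi_\alpha\Psi_\alpha^{-1}+(1+r_\alpha)^{-1}\partial_zr_\alpha.\tag{3.6}$$
The last term is $O(\varepsilon)$ on interior circles. By the residue theorem and (3.6),
$$H=\sum_\alpha\frac{d(z_{\alpha+1}-z_\alpha)}{4\pi i}\oint_{\gamma_\alpha}\operatorname{tr}L^2dz=\sum_\alpha\Big(\tfrac12|a_\alpha|^2+O(\varepsilon)\Big)\,d\log q_\alpha.$$
The error is integrable, which gives (2.7).

**3. The form $\omega$.** Since $f_\alpha=V_\alpha(z_\alpha)f$ and $\det V_\alpha=1/\det\Psi_\alpha$,
$$-g_\alpha\delta f_\alpha=m_\alpha\,\delta\log\det\Psi_\alpha+\operatorname{Res}_{z_\alpha}\operatorname{tr}(L\,\delta V_\alpha V_\alpha^{-1}).$$
Write each residue as a difference of integrals over $\gamma_{\alpha-1}$ and $\gamma_\alpha$. The relation $V_{n+1}(z+\tau)=EV_1(z)$ cancels the first term of (3.1), so
$$\omega(\delta)=\sum_\alpha\Big(m_\alpha\,\delta\log\det\Psi_\alpha+\frac1{2\pi i}\oint_{\gamma_\alpha}\operatorname{tr}L\big(\delta V_{\alpha+1}V_{\alpha+1}^{-1}-\delta V_\alpha V_\alpha^{-1}\big)dz\Big).$$
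Let $\Xi$ be the common value of the two sides of (3.4). The inner bracket equals
$$V_\alpha\,\delta F^+_\alpha(F_\alpha^+)^{-1}V_\alpha^{-1}-V_{\alpha+1}\,\delta F^-_{\alpha+1}(F^-_{\alpha+1})^{-1}V_{\alpha+1}^{-1}+\log q_\alpha\;\Xi\,\delta a_\alpha\,\Xi^{-1}.$$
Integrate the second term on a fixed circle in the annulus of $z_{\alpha+1}$, and the other two on a fixed circle in the annulus of $z_\alpha$. By (3.6),
$$\omega(\delta)=\omega_{3pt}(\delta)+\sum_\alpha\log q_\alpha\;a_\alpha\cdot\delta a_\alpha+O(\varepsilon\log\varepsilon).$$
The difference of the two sides of (3.3) thus tends to zero. By Lemma 1 it does not depend on $t$, so it vanishes. ∎

At free points the $F_\alpha^\pm$ are constant, $r=0$ and $\mathcal T=e^{\pi i|a|^2\tau}$. Near a regular one, diagonalising $E$ gives the family of Section 2. The one-form $d\log\mathcal T$ given by (2.2) and (3.3) is holomorphic along the whole connected set of regular free points. Hence $\mathcal T$ continues to a neighbourhood of that set, where it is determined by (3.3) and its free value.

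## 4 A generating function on the monodromy manifold

We work near a regular free point. Put $X_{k,\alpha}=\sum_ja^k_{\alpha,j}$ and $\sigma_k=b_1+\dots+b_k$. Both vanish for $k=0$ and $k=N$.

**Lemma 2.** *For $n=1$, the numbers $e^{2\pi ia^k_j}$ are the roots of (2.15), and*
$$X_k-X_{k-1}=\Big(\frac{N+1}2-k\Big)m-\tilde\nu_k.\tag{4.1}$$
*For any $n$, no argument of $\mathcal G$ in (2.11) is identically an integer.*

*Proof.* Let $n=1$ and $y_j=e^{2\pi ib_j}$. Let $\ell\neq0$ be a row annihilating $u_1,\dots,u_{N-1}$. Since $u_\alpha=B^{\alpha-1}u_1$, all $\ell e_j$ are nonzero, and the rows $\ell B^r$ with $0\le r<k$ span the annihilator of $u_1,\dots,u_{N-k}$. By (2.5),
$$\ell B^rA_0=\ell A_rB^r=e^{-2\pi irm}\,\ell A_0B^r,\qquad 0\le r\le N-1.\tag{4.2}$$
So the characteristic polynomial in (2.8) is proportional to $\det[y_j^r(s-e^{-2\pi irm}x_j)]$, where $x_j=\ell A_0e_j/\ell e_j$.

Apply (4.2) to $\tilde u_2=A_0^{-1}u_1$. Both sides vanish unless $r=N-1$, so $\ell A_0B^r\tilde u_2=e^{2\pi i(N-1)m}\ell B^ru_1$ for all $0\le r<N$. Hence $x_j\tilde p_j=e^{2\pi i(N-1)m}$, which gives (2.15). Taking the product of its roots gives (4.1), the logarithms being fixed at free points.

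For the last claim, only arguments with equal indices $j=l$ are in question. By connectedness of the set of regular free points, one example suffices. Data with $n=1$ become data for any $n$ when $B$ is replaced by $B^n$. For these data the determinant above gives
$$a^k_j=\frac{\log x_j}{2\pi i}-m\sum_{l\le k,\ l\ne j}\frac{y_j}{y_j-y_l}+O(m^2).$$
Up to $O(m^2)$, the three arguments are $-my_j/(y_j-y_{k+1})$, $my_{k+1}/(y_j-y_{k+1})$ and $m$. None vanishes identically. ∎

We may therefore prove differential identities assuming that no argument in (2.11) is an integer. Put $\mathcal S_\alpha(x)=e^{\pi ix}-e^{-\pi ix}A_\alpha$, $D_{k,\alpha}=\lambda_{k,\alpha}e^{\pi iX_{k,\alpha}}$, and
$$\psi_{k,\alpha}(x)=\det\big(\mathcal S_\alpha(x)e_1,\dots,\mathcal S_\alpha(x)e_k,u_{\alpha+1},\dots,u_{\alpha+N-k}\big)=D_{k,\alpha}\prod_{j=1}^k2i\sin\pi(x-a^k_{\alpha,j}).\tag{4.3}$$
Then $D_{N,\alpha}=1$, and (2.5) gives
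$$D_{k,\alpha+n}=e^{-2\pi i\sigma_k}D_{k,\alpha},\qquad \mathcal S_{\alpha-1}(x+m_\alpha)\equiv e^{\pi im_\alpha}\mathcal S_\alpha(x)\pmod{u_\alpha}.\tag{4.4}$$

**Lemma 3.** *At $x=a^k_{\alpha,j}$, define*
$$\rho_1=\frac{\psi_{k-1,\alpha}(x)}{\psi_{k-1,\alpha-1}(x+m_\alpha)},\qquad \rho_2=\frac{\psi_{k+1,\alpha+1}(x-m_{\alpha+1})}{\psi_{k,\alpha+1}(x-m_{\alpha+1})},\qquad \rho_3=\frac{\psi_{k,\alpha-1}(x+m_\alpha)}{\psi_{k+1,\alpha}(x)},$$
*the last two only for $k<N$. Then, with constant signs:*

*(a) $\rho_1=\pm e^{-\pi i(N-1)m_\alpha}p_{\alpha,j}$ for $k=N$;*

*(b) $\rho_1\rho_2\rho_3=\pm e^{\pi i(m_\alpha-m_{\alpha+1})}$ for $k<N$;*

*(c) $\prod_{k=1}^{N-1}\prod_{j=1}^k\rho_2=\pm K_{\alpha+1}\big/\prod_{k=0}^{N-1}D_{k,\alpha}$.*

*Proof.* The columns in (4.3) are annihilated by a row $\ell\ne0$. Use (4.4) to write $\rho_1$ and $\rho_3$ in terms of $\mathcal S_\alpha(x)$. In each of the three ratios, the numerator and denominator then share $N-1$ columns lying in $\ker\ell$. For $\rho_2$ this uses $\ell\mathcal S_{\alpha+1}(x-m_{\alpha+1})=e^{-\pi im_{\alpha+1}}\ell\mathcal S_\alpha(x)$. Each ratio is therefore computed by applying $\ell$ to the remaining columns. With $u_*=u_{\alpha+N-k+1}$,
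$$\rho_1=\pm e^{-\pi i(k-1)m_\alpha}\frac{\ell u_*}{\ell u_\alpha},\qquad \rho_2=\pm e^{-\pi im_{\alpha+1}}\frac{\ell\mathcal S_\alpha(x)e_{k+1}}{\ell u_*},\qquad \rho_3=\pm e^{\pi ikm_\alpha}\frac{\ell u_\alpha}{\ell\mathcal S_\alpha(x)e_{k+1}}.$$
This proves (a) and (b).

For (c), fix $\alpha$ and write $\Pi_k=\Pi_{k,\alpha}$. Put
$$\mathcal A_k=\Pi_kA_\alpha|_{U_k},\qquad v_k=\Pi_ku_{\alpha+N-k+1},\qquad v_k'=\Pi_kA_\alpha v_{k+1},\qquad \kappa_k=\operatorname{Kr}(\mathcal A_k,v_k),$$
where $\operatorname{Kr}$ is now a $k\times k$ determinant in the basis $e_1,\dots,e_k$. The coefficient of $e_k$ in $v_k$ is $c_k=\pm\lambda_{k-1,\alpha}/\lambda_{k,\alpha}$.

We have $\ell=\ell\Pi_k$, $\Pi_kv_{k+1}=0$ and $v_{k+1}-c_{k+1}e_{k+1}\in U_k$. Hence
$$\ell u_*=\ell v_k,\qquad \ell\mathcal S_\alpha(x)e_{k+1}=-e^{-\pi ix}\,\ell v'_k/c_{k+1}.$$
As $j$ varies, $\ell|_{U_k}$ runs through the left eigenvectors of $\mathcal A_k$. Therefore $\prod_j\ell v_k'/\ell v_k=\operatorname{Kr}(\mathcal A_k,v_k')/\kappa_k$. On $U_{k+1}$ we have $\Pi_k\mathcal A_{k+1}\equiv\mathcal A_{k+1}$ modulo $v_{k+1}$, so
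$$\kappa_{k+1}=\det(v_{k+1},v_k',\mathcal A_kv'_k,\dots,\mathcal A_k^{k-1}v_k')=\pm c_{k+1}\operatorname{Kr}(\mathcal A_k,v_k').$$
It follows that
$$\prod_j\rho_2=\pm e^{-\pi i(km_{\alpha+1}+X_{k,\alpha})}\frac{\kappa_{k+1}}{\kappa_k\,c_{k+1}^{\,k+1}}.$$
The product over $k$ telescopes. Since $\kappa_1=c_1$, $\kappa_N=\operatorname{Kr}(A_\alpha,u_{\alpha+1})$ and $\prod_{k=1}^Nc_k^k=\pm\prod_{k=0}^{N-1}\lambda_{k,\alpha}$, we obtain (c) from (2.6). ∎

**Proposition 3.** *We have $d\log\Phi=\omega_B-\omega_A$, where*
$$\omega_B=\sum_\alpha\Bigg(\sum_{k=1}^{N-1}X_{k,\alpha}\,d\log\mathcal D_{k,\alpha}+m_\alpha\,d\log\frac{\prod_{k=1}^{N-1}D_{k,\alpha}}{\prod_{k=0}^{N-1}D_{k,\alpha-1}}\Bigg),\tag{4.5}$$
$$\mathcal D_{k,\alpha}=e^{\pi i(m_{\alpha+1}-m_\alpha)}\,\frac{D_{k-1,\alpha}\,D_{k+1,\alpha+1}\,D_{k,\alpha-1}}{D_{k-1,\alpha-1}\,D_{k,\alpha+1}\,D_{k+1,\alpha}}.$$

*Proof.* Apply (2.9) to each factor of (2.11). Collect the terms multiplying each undifferentiated variable $a^k_{\alpha,j}$ or $m_\alpha$, and convert sines into the functions $\psi$ by (4.3).

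For $k<N$, the coefficient of $a^k_{\alpha,j}$ is
$$-d\log\big(\rho_1\rho_2\rho_3\,e^{\pi i(m_{\alpha+1}-m_\alpha)}/\mathcal D_{k,\alpha}\big).$$
By Lemma 3(b) it equals $d\log\mathcal D_{k,\alpha}$.

By Lemma 3(a), the coefficient of $a^N_{\alpha,j}$ is $-d\log p_{\alpha,j}$ plus a form independent of $j$. That form drops out because $\sum_ja_{\alpha,j}=0$.

The coefficient of $m_\alpha$ is $d\log\prod_{k<N}\prod_j\big(\rho_2D_{k,\alpha}/D_{k+1,\alpha}\big)$, with $\rho_2$ evaluated at $a^k_{\alpha-1,j}$. By Lemma 3(c) the product equals
$$\pm K_\alpha\prod_{k=1}^{N-1}D_{k,\alpha}\Big/\prod_{k=0}^{N-1}D_{k,\alpha-1}.$$
Adding the three contributions gives the claim. ∎

We also record a consequence of (4.4):
$$\prod_\alpha\mathcal D_{k,\alpha}=e^{2\pi i(2\sigma_k-\sigma_{k-1}-\sigma_{k+1})}=e^{2\pi i(b_k-b_{k+1})}.\tag{4.6}$$

## 5 Modular transformations of the tau function

**Proposition 4.** *For the $B$-twist, and for the transformation in Theorem 2, the system at $(t',M')$ is solved by $Y'(z')=e^{2\pi iQz'}Y(cz')$. Moreover $Q'=Q/c$ and*
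$$\omega'(\delta)=\omega(\delta)+\delta\big(\pi i|Q|^2/c+\Delta\log c\big).\tag{5.1}$$

*Proof.* For the $B$-twist it is enough to identify the monodromy when $z_\alpha\in\mathbb R\tau$. Then $c\Sigma'=\Sigma$, and (2.3) gives $Y(z+1-\tau)=E^{-1}Y(z)A_\alpha B$ along the new cycle between $z_\alpha$ and $z_{\alpha+1}$. So $A'_\alpha=A_\alpha B$, $B'=B$ and $E'=e^{2\pi iQ\tau'}E=e^{2\pi iQ/c}$.

In Theorem 2, $c\Sigma'$ is the horizontal strip containing $\gamma_0$. The shifts of $z'$ by $1$ and $\tau'$ are the shifts of $z$ by $-\tau$ and $1$. So $A_1'=B$, $B'=A_0^{-1}$ and again $E'=e^{2\pi iQ/c}$.

In both cases $\arg c\in(-\pi,0)$, the $\Theta_\alpha$ are unchanged, and $J'_\alpha(z'_\alpha)=e^{2\pi iQz_\alpha/c}J_\alpha(z_\alpha)\,c^{\Theta_\alpha}$. Denoting diagonal parts by a superscript $d$, we get
$$-\sum_\alpha g'_\alpha\delta f'_\alpha=-\sum_\alpha g_\alpha\delta f_\alpha+\frac{2\pi i}c\sum_\alpha z_\alpha R^d_\alpha\cdot\delta Q+\delta\Delta\,\log c.$$
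The function $L^d$ is elliptic. Integrating $zL^d$ around a period cell shows that its period along $\tau$ in $\Sigma$ is $\tau P^d+2\pi i\sum z_\alpha R_\alpha^d$. Therefore
$$P'^d=cP^d+2\pi iQ-2\pi i\sum_\alpha z_\alpha R^d_\alpha.$$
Adding $P'^d\cdot\delta Q/c$ to the previous identity gives (5.1). ∎

Define $\Upsilon$ by (2.12), allowing it for the moment to depend on $t$. Equations (3.2), (3.3) and (5.1) give, along $\mathcal M$,
$$d\log\Upsilon=d\log\frac{C(M')}{C(M)}+\omega'_A-\omega_A.\tag{5.2}$$
It remains to integrate this form and compare values at free points.

*Proof of Theorem 1.* The matrix $B$ preserves $U_k$. So the $B$-twist fixes $\lambda_{k,\alpha}$, adds $\sigma_k$ to $X_{k,\alpha}$, and multiplies $D_{k,\alpha}$ by $e^{\pi i\sigma_k}$. The $\mathcal D_{k,\alpha}$ and the mass terms of (4.5) are unchanged. By (4.6),
$$\omega_B'-\omega_B=2\pi i\sum_{k=1}^{N-1}\sigma_k\,d(b_k-b_{k+1})=\pi i\,d|b|^2.$$
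Proposition 3 now shows that (5.2) is the logarithmic differential of (2.13). At free points,
$$\log\Upsilon=\pi i\Big(|a|^2\tau+\frac{|a\tau+b|^2-|a+b|^2\tau}{1-\tau}\Big)=\pi i|b|^2$$
for every $t$, in agreement with (2.13). This proves the formula for the $B$-twist.

The twist about $\gamma_\alpha$ preserves the system and the form $\omega$, and changes $\omega_{3pt}$ by $-\pi i\,d|a_\alpha|^2$. It multiplies the free value of $\mathcal T$ by $e^{\pi i|a|^2}$. The claim follows from (3.3). ∎

*Proof of Theorem 2.* For $n=1$ we have $D_{0,\alpha}=\operatorname{Kr}(B,u_1)$. Equations (4.4)–(4.6), and then (4.1), give
$$\omega_B=2\pi i\sum_{k=1}^N\big(X_k-X_{k-1}-(N-k)m\big)db_k-m\,d\log\operatorname{Kr}(B,u_1)=-2\pi i\,\tilde\nu\cdot db-m\,d\log\operatorname{Kr}(B,u_1).$$
On the other hand, (2.6) and (3.2) for $\widetilde M$ give
$$\omega_A'=2\pi i\,b\cdot d\tilde\nu-m\,d\log\operatorname{Kr}(B,u_1)-\frac{\pi i}2N(N-1)\,m\,dm.$$
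By Proposition 3, $\omega_A'-\omega_A=d\log\widehat\Upsilon_S$. At free points,
$$\log\Upsilon=\pi i\Big(|a|^2\tau+\frac{|b|^2-|a\tau+b|^2}\tau\Big)=-2\pi i\,a\cdot b,$$
in agreement with (2.14). Formula (2.15) was proved in Lemma 2. ∎

Every diagonalisable traceless matrix is a sum of $N-1$ commuting exponents of the form (2.4), built from its spectral projectors. General residues therefore arise by merging poles.

**Corollary 1.** *Suppose that, near a regular free point, the exponents $\Theta_\alpha$ commute for $\alpha$ in an interval $I\subset\{1,\dots,n\}$. Then*
$$\mathcal T\prod_{\alpha<\alpha'\in I}(z_{\alpha'}-z_\alpha)^{-\operatorname{tr}\Theta_\alpha\Theta_{\alpha'}}$$
*extends holomorphically to the locus where these poles coincide. There it is a tau function of the system with merged exponent $\sum_I\Theta_\alpha$. It satisfies (2.12)–(2.13), with $\Delta$ equal to the sum of $\frac12\operatorname{tr}\Theta^2$ over the resulting poles. Several intervals may be merged at once.*

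*Proof.* On a disc containing these poles, $Y=J(z)\prod_I(z-z_\alpha)^{\Theta_\alpha}$ with $J$ holomorphic and invertible. This local form defines the family of bundles also when the points coincide, so $J$ is holomorphic in the $z_\alpha$. We have
$$H_\alpha=\sum_{\alpha'\in I,\ \alpha'\ne\alpha}\frac{\operatorname{tr}\Theta_\alpha\Theta_{\alpha'}}{z_\alpha-z_{\alpha'}}+\operatorname{tr}\big(\Theta_\alpha J^{-1}\partial_zJ\big)(z_\alpha).$$
The prefactor removes the first sum, and the remaining terms add up to the Hamiltonian of the merged pole. Under $z\to z/c$ the prefactor produces the stated change of $\Delta$. ∎

## 6 The $W_N$ modular kernel at central charge $N-1$

Let $n=1$, and let $\Lambda\subset\Lambda^*\subset\mathfrak h_{\mathbb R}$ be the root and weight lattices. Let $\Omega$ be the set of $(a,m)$ with $Nm\notin\mathbb Z\setminus\{0\}$ and with $a_j-a_l\notin\mathbb Z$ and $a_j-a_l+m\notin\mathbb Z$ for $j\ne l$. For $\mu\in\Lambda^*/\Lambda$, put
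$$Z_\mu(a,\nu,m,\tau)=\frac{C\,\mathcal T}{\eta(\tau)^{N-1}}\sum_{r\in\Lambda+\mu}e^{\pi i\tau|r|^2+2\pi ir\cdot Q}.$$

This section relies on the Fredholm determinant formula for $\mathcal T\prod_j\theta_1(Q_j-\rho)$ and its minor expansion [2, Theorems 2 and 4]; see also [4]. After expansion in $\rho$, we use them in the following form.

*The $Z_\mu$ extend holomorphically to $(a,m)\in\Omega$, $\nu\in\mathfrak h$, $\operatorname{Im}\tau>0$. The constant Fourier coefficient $\mathcal F(a,m,\tau)$ of $Z_0$ in $\nu$ is $C$ times the semi-degenerate one-point $W_N$ torus block with central charge $N-1$.*

In our coordinates the whole Fourier series reads
$$Z_\mu(a,\nu,m,\tau)=\sum_{r\in\Lambda+\mu}e^{2\pi ir\cdot\nu}\,\mathcal F(a+r,m,\tau).\tag{6.1}$$
Indeed, shifting $\nu$ by $r\in\Lambda^*$ shifts $Q$ by $r$ and fixes $\mathcal T$, so only frequencies in $\Lambda+\mu$ occur. The gauge transformation $e^{2\pi irz}$ sends $(a,Q)$ to $(a+r,Q+r\tau)$ and fixes $\nu$. By (3.2), (3.3) and the free value, it multiplies $C\mathcal T$ by $e^{\pi i\tau|r|^2+2\pi ir\cdot(Q-\nu)}$. Thus $Z_\mu(a+r,\nu)=e^{-2\pi ir\cdot\nu}Z_{\mu+r}(a,\nu)$, which gives (6.1).

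**Theorem 3.** *Let $(a,m)\in\Omega$ and $\operatorname{Im}\tau>0$. Let $\beta\in\mathfrak h_{\mathbb R}$ have all gaps $\beta_j-\beta_{j+1}$ sufficiently large. Then*
$$\mathcal F(a,m,\tau)=(e^{-\pi i}\tau)^{-\Delta}\int_{\mathfrak h_{\mathbb R}+i\beta}\det\Big(\frac{\partial\nu}{\partial b}\Big)\,\widehat\Upsilon_S(a,b)\,\mathcal F(b,m,-1/\tau)\,db.\tag{6.2}$$
*The measure is Euclidean and the integral converges absolutely. The functions $\nu$ and $\widehat\Upsilon_S$ of $(a,b)$ are taken on the branch where $a^k_j\to a_j$ as the gaps tend to infinity.*

*Proof.* We follow the unfolding argument of [1,5]. Join $0$ to $m$ by a path in $\Omega$ with $a$ fixed, and put $\epsilon_j=e^{2\pi i(b_j-b_{j+1})}$. The polynomial (2.15), made monic, is holomorphic in $\epsilon$ near $0$. At $\epsilon=0$ it equals
$$\prod_{j\le k}\big(s-e^{\pi i(N+1-2j)m-2\pi i\tilde\nu_j}\big).$$
The $e^{2\pi ia_j}$ are distinct. So for small $\epsilon$, uniformly along the path, the implicit function theorem determines $\tilde\nu$ and the $a_j^k$ as holomorphic functions of $(\epsilon,m)$, with $a^k_j\to a_j$. At $m=0$ this is the branch of Theorem 2. The arguments of $\mathcal G$ avoid the nonzero integers. Hence $\widehat\Upsilon_S$ is holomorphic, and
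$$\widehat\Upsilon_S(a,b+r)=e^{2\pi ir\cdot\tilde\nu}\,\widehat\Upsilon_S(a,b),\qquad r\in\Lambda^*.\tag{6.3}$$

The vector $u_1$ stays cyclic for $A_0$. This is clear at $m=0$. Otherwise, if a left eigenvector $\ell$ with exponent $a_j$ annihilated $u_1$, then $\ell B$ would be a left eigenvector with exponent $a_j-m$ by (2.5), which is excluded on $\Omega$. So $\nu$ is holomorphic along the path. By continuity from $m=0$, the difference $\nu-b$ is $\Lambda^*$-periodic in $b$.

Poisson summation and Theorem 2 give
$$Z_0(a,\nu,m,\tau)=N^{-1/2}(e^{-\pi i}\tau)^{-\Delta}\,\widehat\Upsilon_S\sum_\mu Z_\mu(b,\tilde\nu,m,-1/\tau)$$
near $m=0$, and hence along the path. By (6.1) and (6.3), the right side equals
$$N^{-1/2}(e^{-\pi i}\tau)^{-\Delta}\sum_{r\in\Lambda^*}\widehat\Upsilon_S(a,b+r)\,\mathcal F(b+r,m,-1/\tau).$$
This series converges normally, since it comes from the Fourier series of holomorphic functions.

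Multiply by the volume form $d\nu$ and integrate over $b\in(\mathfrak h_{\mathbb R}+i\beta)/\Lambda^*$. The image of this cycle under $\nu$ is homotopic to $\mathfrak h_{\mathbb R}/\Lambda^*$, which has volume $N^{-1/2}$. So the left side gives $N^{-1/2}\mathcal F(a,m,\tau)$. On the right, the sum unfolds the torus to $\mathfrak h_{\mathbb R}+i\beta$. This proves (6.2). ∎

## Appendix A. The case $N=2$, $n=1$

Write the vectors $a$, $b$, $\tilde\nu$ as $(a,-a)$, $(\tilde a,-\tilde a)$, $(v,-v)$, and let $\widehat G(x)=G(1+x)/G(1-x)$. Formula (2.15) gives $a^1_1=\frac m2-v$, so (2.10) and (2.14) become
$$C=G(1-m)^2\,\frac{G(1-m+2a)\,G(1-m-2a)}{G(1+2a)\,G(1-2a)},$$
$$\widehat\Upsilon_S=e^{4\pi i\tilde av-\pi im^2/2}\,(2\pi)^m\,\widehat G(m)\,\frac{\widehat G(a-\frac m2+v)\,\widehat G(a-\frac m2-v)}{\widehat G(a+\frac m2+v)\,\widehat G(a+\frac m2-v)}.$$
This is the connection constant of [1], whose twist coordinates are $4\pi\nu_1$ and $4\pi v$. Since $db=\sqrt2\,d\tilde a$, equation (6.2) reduces to the $c=1$ kernel found there.
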